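# Semisimplicity of quantum representations by a trace argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godfard proved that the mapping class group representations of a modular fusion category and the braid group representations of a braided fusion category are semisimple. We give a shorter proof, which applies Hodge theory only to local systems already known to be semisimple. We show that an element of the radical has zero trace against every tangle, and that a linear combination of tangles with this property acts as zero.

## 1. Introduction

We work over $\mathbb C$. Let $S_g^n$ be the compact oriented surface of genus $g$ with $n$ boundary circles, and let $\mathrm{PMod}(S_g^n)$ be its mapping class group relative to the boundary.

**Theorem 1** (Godfard [G]). *Let $a_1,\dots,a_n,b$ be objects of a fusion category $\mathcal C$.*

*(a) If $\mathcal C$ is modular, then for every $g$ the Reshetikhin–Turaev representation of the central extension of $\mathrm{PMod}(S_g^n)$, with colours $a_1,\dots,a_n$, is semisimple.*

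*(b) If $\mathcal C$ is ribbon, the representation of $\mathrm{PMod}(S_0^n)$ on $\mathrm{Hom}(\mathbf 1,a_1\otimes\dots\otimes a_n)$ is semisimple.*

*(c) If $\mathcal C$ is braided, the representation of the pure braid group $PB_n$ on $\mathrm{Hom}(b,a_1\otimes\dots\otimes a_n)$ is semisimple.*

The representations are additive in each colour, so we take the colours to be simple. The kernel of the central extension acts by scalars, so (a) is a statement about a projective representation of $\mathrm{PMod}(S_g^n)$.

### Previous results

For categories coming from simple Lie algebras, semisimplicity follows from the unitarity theorems of Kirillov, Wenzl, Ramadas and Belkale [Kir, W, Ra, B]. For weakly group-theoretical categories there are finite-image theorems of Green–Nikshych [GN] and Li–Ruan [LR]. Etingof and Varchenko asked about the general case [EV, 4.28].

The only general proof I know is Godfard's. He converts $\mathcal C$ into a system of flat bundles on compactified moduli stacks. He deforms these canonically to their semisimplifications, using Simpson's formality theorem. He then converts the result back into a family of categories and applies Ocneanu rigidity.

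### What is new

The new contribution is the proof. Dehn twists act as linear combinations of coloured tangles in the thickened surface. Let $x$ lie in the radical of the algebra they generate. We prove two statements, which together give (a).

1. The trace of $x$ against every tangle is zero (Proposition 3).
2. A linear combination of tangles whose trace against every tangle is zero acts as zero (Proposition 5).

The two proofs compare as follows.

| In [G] | Here |
|---|---|
| Harmonic metrics, followed by the $DD'$-lemma, dg-formality, the theory of extensions and a canonical deformation | One consequence of harmonic metrics: pullback preserves semisimplicity |
| Twisted compactifications, and descent to stacks by hypercoverings | One finite cover of a variety, with any smooth compactification |
| Equivalences between three kinds of categories and three kinds of geometric functors | Not used; (b) and (c) reduce to (a) through the Drinfeld centre |
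| Ocneanu rigidity | Classical invariant theory and one partial-trace computation |

Several ideas are borrowed. Applying non-abelian Hodge theory at the boundary of moduli space comes from [G]. Using invariant theory to obtain a nondegenerate pairing follows Meir [M1, M2], who builds on Datt–Kodiyalam–Sunder [DKS]. Hagge and Titsworth [HT] applied invariant theory to associators. The averaging in Lemma 4 is the idea behind Ocneanu rigidity ([ENO], [Kit, Appendix E]). Trading pairs of vertices for Kirby-coloured circles is the device of Roberts [Ro].

## 2. Background

### 2.1. Quoted theorems

**(CS)** *The pullback of a semisimple local system along a morphism of smooth connected projective varieties is semisimple.* This is due to Corlette and Simpson ([C], [S, §1, Theorem 1]): semisimplicity is equivalent to the existence of a pluriharmonic metric, and such metrics pull back.

**(SR)** *For an algebraic family of smooth stable pointed curves over a smooth curve, some power of the monodromy around each puncture of the base is a product of powers of Dehn twists along disjoint curves.* This is stable reduction together with the Picard–Lefschetz formula [ACG, Ch. X].

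**(FFT)** *Let $\prod_i GL(H_i)$ act on a direct sum of tensor products of the spaces $H_i$ and $H_i^*$. The invariant polynomials are spanned by complete contractions of copies of the component tensors.* This is the first fundamental theorem of invariant theory [P, Ch. 9].

**(HM)** *Let a reductive group act linearly on a vector space containing a point $v$ and a closed invariant subset $Y$. Suppose every invariant polynomial vanishing on $Y$ vanishes at $v$. Then $\lim_{t\to0}\lambda(t)v$ exists and lies in $Y$ for some one-parameter subgroup $\lambda$.* The hypothesis says that the orbit closure of $v$ meets $Y$, so this is the Hilbert–Mumford criterion [Ke, Theorem 1.4].

We also use Selberg's lemma, that a finitely generated complex linear group is virtually torsion-free, and three standard facts about a finite-dimensional representation $M$:

- $M$ is semisimple if and only if its restriction to a given finite-index subgroup is.
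- If $M$ is semisimple, so is its restriction to a normal subgroup (Clifford).
- $M$ is semisimple if and only if $\mathrm{End}\,M$ is. Both say that the Zariski closure of the image has trivial unipotent radical.

### 2.2. Reshetikhin–Turaev theory

This subsection recalls standard material from [T, Chs. I–IV] and [BK, Chs. 3–4]. Until Section 5, $\mathcal C$ is a strict modular fusion category.

Let $\Lambda\ni\mathbf 1$ represent the simple objects, with dimensions $d_a\neq0$ and twists $\theta_a$. Put $D=\sum_a d_a^2\neq0$, and let $\omega=D^{-1}\sum_a d_a\,a$ be the Kirby colour. Write $\mathrm{Tr}$ for the quantum trace, $\mathrm{ptr}_k$ for the partial quantum trace over a last tensor factor $k$, and $\mathrm{tr}$ for the ordinary trace. For $y\in\mathrm{End}(X)$,
$$\mathrm{Tr}(y)=\sum_{e\in\Lambda}d_e\,\mathrm{tr}_{\mathrm{Hom}(e,X)}(y).\tag{1}$$
Let $\pi_X$ be the projector onto the $\mathbf 1$-isotypic part of $X$. The *killing property* says that an $\omega$-coloured circle around strands of total colour $X$ evaluates to $\pi_X$.

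Fix a closed surface $\Sigma$ of genus $g$. Let $S\subset\Sigma$ be the complement of an open disc, let $I=[0,1]$, and put
$$W=\Big(\bigoplus_{a\in\Lambda}a\otimes a^*\Big)^{\otimes g}.$$
A *word* $w$ is a finite sequence of letters $a$ or $a^*$ with $a\in\Lambda$. It stands both for their tensor product and for a row of coloured framed points of $S$ ending next to $\partial S$.

The Reshetikhin–Turaev space of $\Sigma$, with the points $w$ and one extra point coloured $Y^*$ in the missing disc, is
$$V_Y(w)=\mathrm{Hom}(Y,W\otimes w).$$
The space in Theorem 1(a) is $V(w)=V_{\mathbf 1}(w)$ for $w=a_1\cdots a_n$.

A coloured ribbon graph $G\subset S\times I$ from $w$ to $w'$ gives maps $V_Y(w)\to V_Y(w')$ natural in $Y$. Equivalently, it gives a morphism
$$Z(G):W\otimes w\to W\otimes w'.$$
For $g=0$ this is the usual graphical calculus. A *tangle* is a $\Lambda$-coloured ribbon graph without coupons. A *braid* is a tangle whose strands are monotone in height. For a simple closed curve $\gamma\subset S$ missing the marked points, the *curve operator* $\gamma(k)$ is the value of $Z$ on the trivial braid together with $\gamma\times\{\frac12\}$, coloured $k$ and framed by the surface.

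We use four properties of this theory.

**(T1)** $Z$ respects isotopy, stacking, and the graphical calculus inside any ball. Placing a planar diagram of value $y$ to the right of $G$, next to $\partial S\times I$, gives $Z(G)\otimes y$. A curve parallel to $\partial S$ encircles the extra point, so when coloured $\omega$ it acts as $\pi_{W\otimes w}$.

**(T2)** The mapping classes of $S$ that permute the framed points and preserve their letters act projectively on $V_e(w)$, for each $e\in\Lambda$. Up to nonzero scalars, a braid $w\to w$ acts as the mapping class it induces, and the Dehn twist along $\gamma$, with the appropriate sign convention, acts as
$$t_\gamma=\sum_k d_k\theta_k^{-1}\gamma(k).$$
Dehn twists have finite projective order. Indeed, they are diagonalizable with eigenvalues among the $\theta_a$ up to a common scalar, and the $\theta_a$ are roots of unity by Vafa's theorem.

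**(T3)** The operators $Z(G)$, for graphs $G:w\to w$ with coupons allowed, span $\mathrm{End}\,V(w)$.

**(T4)** As a function of the labels of the coupons of $G:w\to w$, the number $\mathrm{tr}_{V(w)}Z(G)$ is a linear combination of values of closed graphs in a ball, each having the same coupons as $G$.

The last two follow from the surgery formula: up to a nonzero factor, surgery on a link has the same effect as colouring it $\omega$. For (T3), graphs in a handlebody span $V(w)$, and likewise its dual. So graphs in the connected sum of two handlebodies span $\mathrm{End}\,V(w)$. That manifold is obtained from $\Sigma\times I$ by surgery on $g$ meridians, and graphs in $\Sigma\times I$ can be pushed into $S\times I$. For (T4), the trace is the invariant of the closure of $G$ in $\Sigma\times S^1$, which is computed from a surgery presentation in $S^3$.

Finally, let $A(w)\subset\mathrm{End}(W\otimes w)$ be the unital algebra generated by the $t_\gamma$. It is finite-dimensional, and its elements are linear combinations of tangle operators.

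## 3. The radical has zero trace against tangles

The following lemma is our only use of Hodge theory.

**Lemma 2.** *Let $n\ge1$, and form $S_g^{n+1}$ by gluing a pair of pants to the last boundary circle of $S_g^n$. Let $\rho$ be a semisimple representation of $\mathrm{PMod}(S_g^{n+1})$ in which all Dehn twists have finite order. Then $\rho$ is semisimple on $\mathrm{PMod}(S_g^n)$.*

*Proof.* If $g=0$ and $n\le2$, the smaller group has finite image and we are done. Otherwise let $\mathcal M_g^n$ be the moduli space of smooth genus $g$ curves with distinct points $p_1,\dots,p_n$ and a nonzero tangent vector $v_i$ at each $p_i$. It is a smooth quasi-projective variety with fundamental group $\mathrm{PMod}(S_g^n)$. We view $\rho$ as a local system on $\mathcal M_g^{n+1}$.

Enlarge $\mathcal M_g^{n+1}$ to a smooth quasi-projective variety $E$ by allowing $p_{n+1}=p_n$. The added locus is a smooth divisor $\Delta\cong\mathcal M_g^n\times\mathbb C^*$, whose normal bundle is trivialized by $v_n$. A punctured tubular neighbourhood $N$ of $\Delta$ therefore has
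$$\pi_1N=\mathrm{PMod}(S_g^n)\times\mathbb Z^2 .$$
The first factor is obtained by pushing $p_{n+1}$ off $p_n$ in the direction $v_n$, so it maps to $\mathrm{PMod}(S_g^{n+1})$ by the gluing homomorphism. By Clifford's theorem it suffices to show that $\rho$ is semisimple on $N$.

By Selberg's lemma there is a connected finite étale cover $U\to E\setminus\Delta$ with $\rho(\pi_1U)$ torsion-free. The normalization $E'$ of $E$ in $U$ is smooth, because transversally to $\Delta$ the cover has the form $z\mapsto z^m$. Choose a smooth projective compactification $X$ of $E'$.

The kernel of the surjection $\pi_1U\to\pi_1X$ is normally generated by meridians of the divisors in $X\setminus U$. By (SR), a power of each meridian is a product of powers of commuting Dehn twists; the tangent vectors contribute only boundary twists. The image of the meridian under $\rho$ thus has finite order, and so is trivial. Hence $\rho|_U$ extends to a semisimple local system on $X$.

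Let $\Delta'\subset E'$ be a component of the preimage of $\Delta$. It is smooth, and its punctured neighbourhood $N'$ is a finite cover of $N$. Choose a smooth projective compactification $Y$ of $\Delta'$ to which the map $\Delta'\to X$ extends. By (CS), our local system is semisimple on $Y$. The maps $\pi_1N'\to\pi_1\Delta'\to\pi_1Y$ are onto, so $\rho$ is semisimple on $N'$, and therefore on $N$. ∎

**Proposition 3.** *If $x\in\mathrm{rad}\,A(w)$, then $\mathrm{tr}_{V(w)}\big(xZ(T)\big)=0$ for every tangle $T:w\to w$.*

*Proof.* We first show that
$$\mathrm{Tr}\big((x\otimes1_u)\,Z(\beta)\,\gamma_1(k_1)\cdots\gamma_r(k_r)\big)=0\tag{2}$$
for every word $u$, every braid $\beta:wu\to wu$, and all curve operators $\gamma_i(k_i)$ on $W\otimes wu$. We use induction on $r$.

*The case $r=0$.* Let $M$ be a composition factor of $V_e(wu)$ for the group in (T2). Then $\mathrm{End}\,M$ is a semisimple linear representation of that group, and hence of its normal subgroup $\mathrm{PMod}(S_g^{|wu|+1})$. Dehn twists act on it with finite order. Applying Lemma 2 once for each letter of $u$ shows that $\mathrm{End}\,M$, and hence $M$, is semisimple under $\mathrm{PMod}(S_g^{|w|+1})$.

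This group is generated by Dehn twists, which act by nonzero multiples of the operators $t_\gamma\otimes1_u$. So $M$ is a semisimple $A(w)$-module, and $x\otimes1_u$ kills it. Since $Z(\beta)$ preserves the composition series, $(x\otimes1_u)Z(\beta)$ has trace zero on each $V_e(wu)$. Now apply (1).

*The inductive step.* Add a last point coloured $k_1$. Let $\sigma$ be the braid in which this point travels to $\gamma_1$, runs once around it, and returns by the same path. Closing the last strand gives the curve $\gamma_1$. With suitable framing, therefore, $\gamma_1(k_1)=\mathrm{ptr}_{k_1}Z(\sigma)$. So the left side of (2) equals the same expression for the word $uk_1$, the braid $(\beta\otimes1_{k_1})\sigma$, and the curves $\gamma_2,\dots,\gamma_r$. This proves (2).

*General tangles.* Pull each local minimum of $T$ down to the bottom and each local maximum up to the top, along disjoint monotone paths ending to the right of $w$. What lies in between is a braid $\beta$. A braid preserves the number of strands of each colour, so there are as many cups as caps of each colour. We may thus arrange both along the same word $u=c_1c_1^*\cdots c_mc_m^*$, and write
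$$Z(T)=(1\otimes\cap)\,Z(\beta)\,(1\otimes\cup),$$
where $\cup:\mathbf 1\to u$ is the row of cups and $\cap:u\to\mathbf 1$ is the row of caps.

A cap followed by a cup on $cc^*$ equals $d_c\pi_{cc^*}$. By (1) and cyclicity of the trace,
$$\begin{aligned}\mathrm{tr}_{V(w)}\big(xZ(T)\big)&=\mathrm{Tr}\big(xZ(T)\,\pi_{W\otimes w}\big)\\&=d_{c_1}\cdots d_{c_m}\,\mathrm{Tr}\Big((x\otimes1_u)\,Z(\beta)\,\big(\pi_{W\otimes w}\otimes\pi_{c_1c_1^*}\otimes\dots\otimes\pi_{c_mc_m^*}\big)\Big).\end{aligned}$$
By (T1) and the killing property, each of these $m+1$ projectors is a linear combination of curve operators. The expression therefore vanishes by (2). ∎

## 4. The trace pairing on tangles is nondegenerate

For $a,b,c\in\Lambda$ put $H_{ab}^c=\mathrm{Hom}(c,a\otimes b)$. Composition identifies its dual with $\mathrm{Hom}(a\otimes b,c)$. We draw elements of these two spaces as *splitting* and *merging* vertices.

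Decomposing $\mathrm{Hom}(e,a\otimes b\otimes k)$ in two ways gives the associator
$$F:\ \bigoplus_c H_{ab}^c\otimes H_{ck}^e\ \xrightarrow{\ \sim\ }\ \bigoplus_l H_{bk}^l\otimes H_{al}^e .\tag{3}$$
Let $\mathbf F$ be the finite tuple of all blocks of all these maps and their inverses. Viewed as a multilinear form, each block is $d_e^{-1}$ times the value of a tetrahedral graph. The group $\mathbb G=\prod_{a,b,c}GL(H_{ab}^c)$ acts on the space $R$ of all tuples of this shape.

**Lemma 4.** *Let $\lambda$ be a one-parameter subgroup of $\mathbb G$ such that $\lambda(t)\mathbf F$ has a limit as $t\to0$. Then there are numbers $h_a\in\mathbb C$ such that every weight of $\lambda$ on $H_{ab}^c$ equals $h_a+h_b-h_c$.*

*Proof.* Write $\lambda(t)=t^f$. The operators $f$ on the spaces $H_{ab}^c$ define a natural endomorphism $f_{X,Y}$ of $X\otimes Y$. On $a\otimes b\otimes k$ put
$$f'=f_{a,b}\otimes1_k+f_{a\otimes b,k},\qquad f''=1_a\otimes f_{b,k}+f_{a,b\otimes k}.$$
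On $\mathrm{Hom}(e,a\otimes b\otimes k)$, these are the weight operators of the two sides of (3). So $\lambda(t)$ takes $F$ and $F^{-1}$ to $t^{f''}t^{-f'}$ and $t^{f'}t^{-f''}$. Both have limits. Hence, for each $j$, the eigenvectors of $f'$ with eigenvalue at least $j$ span the same subspace as those of $f''$. These subspaces form a filtration, and $f'-f''$ is zero on its graded pieces.

Let $m$ be a weight on $H_{ab}^c$. Choose a projector $p\in\mathrm{End}(a\otimes b)$ onto one copy of $c$ with $pf_{a,b}=f_{a,b}p=mp$. By naturality $p\otimes1_k$ commutes with $f'$, so it preserves the filtration. By (1),
$$\mathrm{Tr}\big((p\otimes1_k)(f'-f'')\big)=0.\tag{4}$$

Now average over $k$. Put $h_X=D^{-1}\sum_kd_k\,\mathrm{ptr}_k(f_{X,k})$. This is natural in $X$, and is a scalar when $X$ is simple. We have
$$D^{-1}\sum_kd_k\,\mathrm{ptr}_k(f'-f'')=f_{a,b}+h_{a\otimes b}-1_a\otimes h_b-h_a\otimes1_b.\tag{5}$$
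The first three terms are immediate. The fourth is the usual slide of the strand $b$ over an $\omega$-circle. Explicitly, write
$$f_{a,b\otimes k}=\sum_{l,i}(1_a\otimes\alpha_i)\,f_{a,l}\,(1_a\otimes\alpha^i),$$
where $\alpha_i$ is a basis of $H_{bk}^l$ and $\alpha^i$ is the dual basis. Closing the strand $k$ joins $\alpha_i$ to $\alpha^i$. Together they form $d_l/d_k$ times a projector of $b^*\otimes l$ onto a copy of $k$. As $k$ and $i$ vary, these projectors sum to the identity. Summing with weights $d_k$ therefore leaves $\sum_ld_l\,\mathrm{ptr}_l(f_{a,l})\otimes1_b$, as required.

Combining (4) and (5) gives $(m+h_c-h_b-h_a)\,d_c=0$. ∎

**Proposition 5.** *Let $x$ be a linear combination of operators of tangles $w\to w$. If $\mathrm{tr}_{V(w)}\big(xZ(T)\big)=0$ for every tangle $T:w\to w$, then $x$ acts as zero on $V(w)$.*

*Proof.* By (T3), it suffices to show that $\mathrm{tr}_{V(w)}\big(xZ(G)\big)=0$ for every graph $G:w\to w$.

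We may assume that the edges of $G$ have colours in $\Lambda$ and that its coupons are splitting and merging vertices. To arrange the latter, bend the edges at each coupon so that the incoming ones are below and the outgoing ones above. Attach a loop coloured $\mathbf 1$, so that there is at least one of each. Then expand the label using semisimplicity of $\mathcal C$.

Fix such a graph and let the labels of its vertices vary. Then
$$\phi=\mathrm{tr}_{V(w)}\big(xZ(G)\big)$$
is a multilinear form in the labels. It is thus an element of a tensor product $R'$ of spaces $H_{ab}^c$ and their duals. We must show that $\phi=0$.

*Claim. Every complete contraction of blocks of $\mathbf F$ with one or more copies of $\phi$ is zero.*

Single out one copy of $\phi$. Every other tensor in the contraction is a linear combination of values of closed graphs in a ball. For blocks of $\mathbf F$ these are the tetrahedra. For other copies of $\phi$ this is (T4), since $x$ contributes no coupons. Put these graphs in small balls in $S\times I$ disjoint from $G$. The contraction becomes a linear combination of terms $\mathrm{tr}_{V(w)}\big(xZ(G')\big)$ in which all vertices of $G'$ are matched in pairs, and each pair is summed over a basis $\alpha_i$ of some $H_{ab}^c$ and its dual basis $\alpha^i$.

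Consider one pair. Bending the edges coloured $c$ turns its vertices into coupons
$$\tilde\alpha_i:\mathbf 1\to abc^*,\qquad\tilde\alpha^i:abc^*\to\mathbf 1,\qquad\tilde\alpha^i\tilde\alpha_j=d_c\,\delta_{ij}.$$
Drag one coupon, with its edges trailing behind it, until the two lie back to back in a small ball. In that ball,
$$\sum_i\tilde\alpha_i\tilde\alpha^i=d_c\,\pi_{abc^*}.$$
By the killing property, this is $d_c$ times three parallel strands encircled by $\omega$. The two vertices have disappeared. Treating every pair in this way replaces $G'$ by a linear combination of tangles, and the hypothesis on $x$ proves the claim.

By the claim and (FFT), every $\mathbb G$-invariant polynomial on $R\oplus R'$ takes the same value at $(\mathbf F,\phi)$ as at $(\mathbf F,0)$. Apply (HM) with $Y=R\oplus0$. We obtain a one-parameter subgroup $\lambda$ such that $\lambda(t)\mathbf F$ has a limit and $\lambda(t)\phi\to0$.

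By Lemma 4, the space of labels at each vertex of $G$ has a single weight. It is the sum of the $h_a$ over outgoing edges minus the sum over incoming edges. In the closure of $G$ in $S\times S^1$, every edge that leaves a vertex also enters one. So these weights add up to zero, and $\lambda(t)\phi=\phi$ for all $t$. Hence $\phi=0$. ∎

## 5. Proof of Theorem 1

**(a)** Let $w=a_1\cdots a_n$. By Propositions 3 and 5, the radical of $A(w)$ acts as zero on $V(w)$. So $V(w)$ is a semisimple $A(w)$-module. The group $\mathrm{PMod}(S_g^n)$ is generated by Dehn twists, and their curves can be pushed into $S$. By (T2), the subrepresentations of $V(w)$ are therefore exactly its $A(w)$-submodules. This proves (a).

**(c)** Suppose first that $\mathcal C$ is modular. Then $\mathrm{Hom}(b,a_1\otimes\dots\otimes a_n)$ is the genus zero space $V(a_1\cdots a_nb^*)$. We have $\mathrm{PMod}(S_0^{n+1})=PB_n\times\mathbb Z^n$, and the second factor acts through the scalars $\theta_{a_i}$. So (c) follows from (a).

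Now let $\mathcal C$ be any braided fusion category. We use its sphericalization $\tilde{\mathcal C}$ ([ENO, Remark 3.1], [EGNO, §7.21]). This is a spherical fusion category. Its objects are pairs $(X,j)$, where $j:X\to X^{**}$ is an isomorphism and $j^{**}j$ is the canonical tensor isomorphism $X\to X^{****}$. Its simple objects are the two lifts $a^{\pm}$ of each simple object $a$ of $\mathcal C$. The braiding lifts to $\tilde{\mathcal C}$, since it is natural and is preserved by double duals. The forgetful functor then gives an isomorphism of $PB_n$-modules
$$\mathrm{Hom}_{\mathcal C}(b,a_1\otimes\dots\otimes a_n)\cong\bigoplus_{\pm}\mathrm{Hom}_{\tilde{\mathcal C}}(b^{\pm},a_1^+\otimes\dots\otimes a_n^+).$$
The braiding embeds $\tilde{\mathcal C}$ as a full braided subcategory of its Drinfeld centre, and the centre of a spherical fusion category is modular [Mü]. Both summands are therefore semisimple by the modular case.

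**(b)** The group $\mathrm{PMod}(S_0^n)$ is generated by the image of $PB_n$ and the boundary twists, which act by scalars. So (b) is the case $b=\mathbf 1$ of (c). ∎
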